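\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp decay for damped waves]{A short proof of the sharp decay rate for anisotropically damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Keeler--Kleinhenz formula for the best exponential decay rate of waves on a compact manifold, damped by a pseudodifferential operator of order zero. Completing the square splits the equation into two half-wave equations, and a single energy identity for these gives both bounds on the rate. The spectral part of the argument consists of taking one weak limit and one Fourier coefficient. We also recover the characterization of exponential decay by geometric control and unique continuation. Both statements need a correction when the damping annihilates the constants, and our proof covers that case as well.
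\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Fix a closed Riemannian manifold $(M,g)$ of dimension $d\ge1$, with Laplacian $\Delta_g\le 0$. Functions are complex valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. Let $W\in\Psi^0_{c\ell}(M)$ be a classical pseudodifferential operator of order zero with $W=W^*\ge0$, for instance a finite sum $\sum B_j^*B_j$ with $B_j\in\Psi^0_{c\ell}(M)$. This article concerns the damped wave equation
\begin{equation}\label{damped_wave}
\begin{cases}
\p_t^2u-\Delta_gu+2W\p_tu=0,\\
(u,\p_tu)|_{t=0}=(u_0,u_1)\in\Hs:=H^1(M)\oplus L^2(M),
\end{cases}
\end{equation}
whose energy and rate of dissipation are
\begin{equation}\label{energy}
E(u,t)=\tfrac12\|\nabla_gu(t)\|^2+\tfrac12\|\p_tu(t)\|^2,\qquad
\frac{d}{dt}E(u,t)=-2\langle W\p_tu,\p_tu\rangle\le0.
\end{equation}

For damping by a function, exponential decay of the energy is governed by the geometric control condition \cite{RT74,Ra69}. Lebeau \cite{Le96} found the best rate, and Klein \cite{Kl18} extended his formula to systems. Keeler and Kleinhenz \cite{KK} obtained the corresponding results for pseudodifferential $W$, whose strength depends on the direction of propagation as well as on position. Our purpose is to prove their results by a much shorter argument.

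Let $\varphi_t$ be the unit speed geodesic flow on the cosphere bundle $S^*M$, and let $w\in C^\infty(S^*M)$ be the principal symbol of $W$. Two hypotheses play a role.

\begin{assumption}[Anisotropic geometric control]\label{geometric_control}
There are $c,T_0>0$ such that $\int_0^Tw(\varphi_s(x,\xi))\,ds\ge cT$ whenever $(x,\xi)\in S^*M$ and $T\ge T_0$.
\end{assumption}

\begin{assumption}[Unique continuation]\label{unique_cont}
No eigenfunction of $\Delta_g$, including those with eigenvalue zero, lies in $\ker W$.
\end{assumption}

Together they characterize exponential decay.

\begin{theorem}\label{exp_decay_thm}
Assumptions \ref{geometric_control} and \ref{unique_cont} both hold if and only if there are $C,\beta>0$ such that every solution of \eqref{damped_wave} obeys
\begin{equation}\label{exp_decay}
E(u,t)\le Ce^{-\beta t}E(u,0),\qquad t\ge0.
\end{equation}
\end{theorem}

The \emph{best decay rate} $\alpha$ is the supremum of those $\beta\in\R$ for which \eqref{exp_decay} holds for all solutions, with some $C=C(\beta)$. It is determined by one spectral and one dynamical quantity. The first is
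\[
D_0=\sup\{\Real\lambda:\lambda\in\Spec(A_W),\ \lambda\ne0\},\qquad
A_W=\begin{pmatrix}0&\Id\\ \Delta_g&-2W\end{pmatrix},
\]
where $A_W$ acts on $\Hs$ with domain $H^2\oplus H^1$. The second is
\[
L_\infty=\lim_{T\to\infty}L(T),\qquad
L(T)=\min_{(x,\xi)\in S^*M}\frac1T\int_0^Tw(\varphi_s(x,\xi))\,ds.
\]
The limit exists by Fekete's lemma, because $TL(T)$ is superadditive and $L$ is bounded. Assumption \ref{geometric_control} says exactly that $L_\infty>0$. Finally, set
\[
\Kc=\ker\Delta_g\cap\ker W,
\]
and define $\alpha_0$ in the same way as $\alpha$, but using only the solutions with $u_1\perp\Kc$. On a connected manifold, $\Kc=\{0\}$ just means that $W1\ne0$. The main theorem is the following.

\begin{theorem}\label{best_const_thm}
For every nonnegative $W\in\Psi^0_{c\ell}(M)$,
\[
\alpha_0=2\min\{-D_0,L_\infty\}.
\]
In particular, $\alpha=2\min\{-D_0,L_\infty\}$ if $\Kc=\{0\}$. If $\Kc\ne\{0\}$, then $\alpha=0$.
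\end{theorem}

The last assertion is immediate: the energy never increases, and for $0\ne c\in\Kc$ the solution $u=tc$ has constant positive energy.

\begin{rmk}\label{correction}
Theorems 1 and 2 in the arXiv version of \cite{KK} are stated without a condition on $\Kc$, and their unique continuation hypothesis omits the eigenvalue zero. In that form they fail. Let $\Pi$ be the orthogonal projection onto $\ker\Delta_g$, which is a smoothing operator, and take $W=\Id-\Pi=W^*W$. Then $L_\infty=1$, and $W$ fixes every eigenfunction of $-\Delta_g$ with eigenvalue $\kappa>0$. The nonzero eigenvalues of $A_W$ are $-1\pm\sqrt{1-\kappa}$ for these $\kappa$, so $D_0<0$. Yet the energy of the solution $u=t$ does not decay. The theorems above contain those of \cite{KK} whenever $\Kc=\{0\}$, and give the correct statements otherwise.
\end{rmk}

The proof in \cite{KK} follows the scheme of \cite{Le96,Kl18}. Its upper bound for $\alpha$ uses Gaussian beams, together with a detailed study of pseudodifferential operators acting on coherent states. Its lower bound uses the propagation of microlocal defect measures and a completeness theorem for the generalized eigenvectors of $A_W^*$.

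There is a second approach, to which ours is closest. It goes back to Rauch and Taylor \cite{RT75} and to Koch and Tataru \cite{KT95}, who computed the size of the propagator up to subspaces of finite codimension. On a closed manifold one decouples the equation into half-wave equations and applies Egorov's theorem; see \cite{LL16} for such a reduction and \cite{No11} for a semiclassical account. To reach the decay rate one then needs the Fredholm theory of the essential growth bound \cite[Corollary IV.2.11]{EN00}, or else resolvent estimates as in \cite{Sj00,Hi03}.

We keep the principle of working modulo compact operators, and shorten each of these three steps.
\begin{itemize}
\item The decoupling is done by the explicit unknowns $(\p_t+W\mp i\Lambda)u$, where $\Lambda=(1-\Delta_g)^{1/2}$. They take the place of Taylor's general construction \cite{Ta75}.
\item Egorov's theorem is replaced by one differentiation of a quadratic form. This is the classical commutator computation behind that theorem, but we need only its leading term, and never have to describe the propagator.
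\item Fredholm theory and resolvent estimates are replaced by the weak limit of one sequence of approximate eigenvectors. A zero limit produces $L_\infty$, and a nonzero limit produces $D_0$.
\end{itemize}
As a result, the only microlocal input is the calculus of principal symbols. The smaller devices are also classical. Lemma \ref{high_frequency} uses H\"ormander's square root trick \cite[\S18.1]{Ho85}, and the Fourier coefficient in Proposition \ref{dichotomy} comes from the spectral mapping theorem for eigenvalues \cite[\S2.2]{Pa83}. Testing on oscillating data at time zero only, instead of constructing beams, is done in \cite{HPT19} for the observability constant.

\subsection{Outline of the article}
Section \ref{propagation} establishes the energy identity. Sections \ref{upper} and \ref{lower} derive from it the two inequalities which make up Theorem \ref{best_const_thm}. Theorem \ref{exp_decay_thm} is deduced in Section \ref{thm_1_proof}.

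\section{Propagation of the energy}\label{propagation}

We first list the standard facts to be used. The operator $A_W$ is a bounded perturbation of the skew-adjoint generator of the Klein--Gordon equation, so it generates a strongly continuous group on $\Hs$. Its domain embeds compactly in $\Hs$, so its spectrum consists of eigenvalues. These are the $\lambda$ for which
\begin{equation}\label{stationary}
(\lambda^2+2\lambda W-\Delta_g)v=0
\end{equation}
has a solution $0\ne v\in L^2$, which then lies in $H^2$. Also, since $W\ge0$, the equality $\langle Wv,v\rangle=0$ implies $Wv=0$.

We identify functions on $S^*M$ with functions homogeneous of degree zero on $T^*M\setminus0$, and write $X$ for the generator of $\varphi_t$. From \cite[\S18.1]{Ho85} and \cite{Se67} we take the following.
\begin{enumerate}
\item[(P1)] Operators in $\Psi^m_{c\ell}$ map $H^s$ boundedly to $H^{s-m}$. Thus those in $\Psi^{-1}_{c\ell}$ are compact on $L^2$.
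\item[(P2)] The principal symbol $\sigma:\Psi^0_{c\ell}\to C^\infty(S^*M)$ is a $*$-homomorphism with kernel $\Psi^{-1}_{c\ell}$. It has a continuous linear right inverse $\Op$.
\item[(P3)] $\Lambda=(1-\Delta_g)^{1/2}$ lies in $\Psi^1_{c\ell}$ and has principal symbol $|\xi|_g$. Hence, for $B\in\Psi^0_{c\ell}$, we have $i[\Lambda,B]\in\Psi^0_{c\ell}$ and $\sigma(i[\Lambda,B])=X\sigma(B)$.
\end{enumerate}
The resulting bounds are uniform for symbols which depend smoothly on a parameter in a compact interval.

Now observe that $\p_t^2-\Delta_g+2W\p_t=(\p_t+W)^2+\Lambda^2-(1+W^2)$. This suggests associating to a solution $u$ the two functions
\[
z^\pm=\tfrac12(\p_t+W\mp i\Lambda)u.
\]
Since $(\p_t+W\pm i\Lambda)(\p_t+W\mp i\Lambda)=(\p_t+W)^2+\Lambda^2\pm i[\Lambda,W]$, they satisfy
\begin{equation}\label{half_wave}
(\p_t+W\pm i\Lambda)z^\pm=R^\pm u,\qquad R^\pm=\tfrac12\big(1+W^2\pm i[\Lambda,W]\big)\in\Psi^0_{c\ell}.
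\end{equation}

Call a sequence of solutions $u_k$ \emph{weakly null} if its initial data tend weakly to zero in $\Hs$. In that case $(u_k(t),\p_tu_k(t))$ is bounded in $\Hs$ on bounded time intervals, and tends weakly to zero for each $t$. By Rellich's theorem, for each $t$,
\begin{equation}\label{rellich}
z_k^\pm(t)\rightharpoonup0\ \text{ in }L^2,\qquad \|u_k(t)\|+\|z_k^\pm(t)\|_{H^{-1}}\to0.
\end{equation}
The parallelogram law then gives, as $k\to\infty$,
\begin{equation}\label{parallelogram}
\sum_\pm\|z_k^\pm(t)\|^2=\tfrac12\|(\p_t+W)u_k(t)\|^2+\tfrac12\|\Lambda u_k(t)\|^2=E(u_k,t)+o(1).
\end{equation}

The damping accumulated along forward and backward geodesics is measured by
\[
G_t^\pm=\exp\Big(-2\int_0^tw\circ\varphi_{\pm s}\,ds\Big)\in C^\infty(S^*M).
\]
As $G_T^-=G_T^+\circ\varphi_{-T}$, we have
\begin{equation}\label{max_G}
\max G_T^+=\max G_T^-=e^{-2TL(T)}.
\end{equation}

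\begin{prop}\label{energy_identity}
If $u_k$ is a weakly null sequence of solutions and $T>0$, then
\[
E(u_k,T)=\sum_\pm\big\langle\Op(G_T^\pm)z_k^\pm(0),z_k^\pm(0)\big\rangle+o(1)\qquad\text{as }k\to\infty.
\]
\end{prop}

\begin{proof}
Fix a sign, and write $z=z^\pm$, $R=R^\pm$, $b(t)=G^\pm_{T-t}$ and $B(t)=\Op(b(t))$. Differentiating the exponent gives
\[
\p_tb=2(w\circ\varphi_{\pm(T-t)})\,b,\qquad \pm Xb=2(w-w\circ\varphi_{\pm(T-t)})\,b,
\]
and so $\p_tb\pm Xb-2wb=0$. By (P2) and (P3),
\[
Q(t):=B'(t)\pm i[\Lambda,B(t)]-B(t)W-WB(t)\in\Psi^{-1}_{c\ell},
\]
uniformly for $0\le t\le T$. If $u$ has data in $H^2\oplus H^1$, then $z\in C(\R;H^1)\cap C^1(\R;L^2)$, and \eqref{half_wave} yields
\[
\frac{d}{dt}\langle Bz,z\rangle=\langle Qz,z\rangle+\langle BRu,z\rangle+\langle Bz,Ru\rangle.
\]
Integrating and using (P1), we obtain
\[
\big|\langle B(T)z(T),z(T)\rangle-\langle B(0)z(0),z(0)\rangle\big|
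\le C_T\int_0^T\big(\|z\|_{H^{-1}}+\|u\|\big)\|z\|\,dt.
\]
By density, this holds for all data in $\Hs$. For $u=u_k$, the right side tends to zero by \eqref{rellich} and dominated convergence. On the left, $B(0)=\Op(G_T^\pm)$, while $B(T)-\Id$ is compact because $b(T)=1$. Therefore
\[
\|z_k^\pm(T)\|^2=\langle\Op(G_T^\pm)z_k^\pm(0),z_k^\pm(0)\rangle+o(1).
\]
Summing over the two signs and applying \eqref{parallelogram} finishes the proof.
\end{proof}

\section{The upper bound for the decay rate}\label{upper}

Here we prove that $\alpha_0\le2\min\{-D_0,L_\infty\}$. Suppose that \eqref{exp_decay} holds, with some $C$ and $\beta$, for all solutions with $u_1\perp\Kc$. We test it on eigenmodes and on plane waves.

Let $\lambda\ne0$ and $v\ne0$ satisfy \eqref{stationary}. Pairing that equation with elements of $\Kc$ shows that $v\perp\Kc$. The solution $u=e^{\lambda t}v$ has $E(u,t)=e^{2t\Real\lambda}E(u,0)>0$, so $\beta\le-2\Real\lambda$. Hence $\beta\le-2D_0$.

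Next, fix $T>0$ and a point $(x_0,\xi_0)$ at which $G_T^+$ is maximal. In a coordinate chart around $x_0$, let
\[
f_k(x)=e^{ikx\cdot\xi_0}\chi(x),\qquad\chi\in C_c^\infty,\quad\|\chi\|=1.
\]
Then $f_k\rightharpoonup0$ in $L^2$. If $a$ is the full symbol of $\Op(G_T^+)$ in this chart, then on $\supp\chi$,
\[
e^{-ikx\cdot\xi_0}\Op(G_T^+)f_k(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot\eta}a(x,k\xi_0+\eta)\widehat\chi(\eta)\,d\eta\longrightarrow G_T^+(x,\xi_0)\chi(x)
\]
boundedly, by dominated convergence.

Let $u_k$ be the solution with data $(i\Lambda^{-1}f_k,\,f_k-\Pi f_k)$, where $\Pi$ is again the orthogonal projection onto $\ker\Delta_g$. This sequence is weakly null, and $\p_tu_k(0)\perp\Kc$. Because $\Pi$ and $W\Lambda^{-1}$ are compact, $z_k^+(0)=f_k+o(1)$ and $z_k^-(0)=o(1)$ in $L^2$. By \eqref{parallelogram} and Proposition \ref{energy_identity},
\[
E(u_k,0)\to1,\qquad E(u_k,T)\to\int_MG_T^+(x,\xi_0)|\chi(x)|^2\,dv_g(x).
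\]
The integral is therefore at most $Ce^{-\beta T}$. Shrinking $\supp\chi$ to $x_0$ and recalling \eqref{max_G}, we find that $e^{-2TL(T)}\le Ce^{-\beta T}$. Letting $T\to\infty$ gives $\beta\le2L_\infty$, which proves the upper bound.

\section{The lower bound for the decay rate}\label{lower}

We begin with the other consequence of the energy identity.

\begin{lemma}\label{high_frequency}
If $u_k$ is a weakly null sequence of solutions with $E(u_k,0)=1$, then $\limsup_{k}E(u_k,T)\le e^{-2TL(T)}$ for every $T>0$.
\end{lemma}

\begin{proof}
Let $m>e^{-2TL(T)}$. By \eqref{max_G}, we may define $F_\pm=\Op\big((m-G_T^\pm)^{1/2}\big)$. By (P1) and (P2), $\Op(G_T^\pm)$ differs from $m-F_\pm^*F_\pm$ by a compact operator. Hence Proposition \ref{energy_identity} and \eqref{parallelogram} give
\[
E(u_k,T)=\sum_\pm\big(m\|z_k^\pm(0)\|^2-\|F_\pm z_k^\pm(0)\|^2\big)+o(1)\le m+o(1).\qedhere
\]
\end{proof}

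To pass to long times, we remove the locally constant functions. Pairing \eqref{damped_wave} with $c\in\ker\Delta_g$ shows that
\begin{equation}\label{conservation}
\langle\p_tu+2Wu,c\rangle\quad\text{is independent of }t.
\end{equation}
In particular, the condition $\p_tu\perp\Kc$ is preserved in time. Let
\[
\Hs_0=\{(u_0,u_1)\in\Hs:\ \Pi u_0=0,\ u_1\perp\Kc\},
\]
normed by the square root of the energy. This norm is equivalent to that of $\Hs$ by the Poincar\'e inequality. Define
\[
S:\Hs_0\to\Hs_0,\qquad S(u_0,u_1)=\big(u(1)-\Pi u(1),\,\p_tu(1)\big).
\]
Subtracting a fixed element of $\ker\Delta_g$ from a solution gives a solution with the same energy. Consequently,
\begin{equation}\label{powers}
\|S^n(u_0,u_1)\|_{\Hs_0}^2=E(u,n),\qquad n=0,1,2,\dots,
\end{equation}
and only data in $\Hs_0$ need be considered in the definition of $\alpha_0$.

Let $r=\lim\|S^n\|^{1/n}$ be the spectral radius of $S$. If $r<e^{-\beta/2}$, then \eqref{powers} gives \eqref{exp_decay} on $\Hs_0$ at integer times, and hence at all times, since the energy is nonincreasing. Thus
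\begin{equation}\label{radius}
\alpha_0\ge-2\log r.
\end{equation}
In particular $r>0$, because $\alpha_0$ is finite by Section \ref{upper}.

\begin{prop}\label{dichotomy}
Either $\alpha_0\ge2L_\infty$, or $\alpha_0\ge-2\Real\lambda$ for some eigenvalue $\lambda\ne0$ of $A_W$.
\end{prop}

\begin{proof}
Choose $\mu\in\Spec(S)$ with $|\mu|=r$. The resolvent of $S$ exists at $(1+\frac1k)\mu$ and has norm at least $k/r$ there. So there are unit vectors $U_k\in\Hs_0$ with $(S-\mu)U_k\to0$. Passing to a subsequence, we may assume that $U_k\rightharpoonup U$, and then $SU=\mu U$.

\smallskip
\noindent\emph{Case 1: $U=0$.} The solutions $u_k$ with data $U_k$ are weakly null. For each $n\ge1$ we have $(S^n-\mu^n)U_k\to0$, so \eqref{powers} and Lemma \ref{high_frequency} give
\[
r^{2n}=\lim_{k\to\infty}E(u_k,n)\le e^{-2nL(n)}.
\]
By \eqref{radius}, $\alpha_0\ge2L(n)$ for every $n$, and hence $\alpha_0\ge2L_\infty$.

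\smallskip
\noindent\emph{Case 2: $U\ne0$.} Let $u$ be the solution with data $U$. The solutions $u(t+1)-\Pi u(1)$ and $\mu u(t)$ have the same data, so $\p_tu(t+1)=\mu\,\p_tu(t)$. Moreover $\p_tu\not\equiv0$, since a time-independent solution is harmonic and has zero energy. Writing $\mu=e^\lambda$, we see that
\[
y(t)=e^{-\lambda t}\p_tu(t)
\]
is a nonzero, continuous, $1$-periodic function with values in $\Kc^\perp\subset L^2$. One of its Fourier coefficients is nonzero. After adding an integer multiple of $2\pi i$ to $\lambda$, we may assume that
\[
v:=\int_0^1y(t)\,dt\ne0.
\]
Differentiating \eqref{damped_wave} in time gives $\big((\p_t+\lambda)^2+2W(\p_t+\lambda)-\Delta_g\big)y=0$, with $y\in C^2(\R;H^{-2})$. Integration over a period removes the time derivatives, so $v$ solves \eqref{stationary}. Thus $\lambda$ is an eigenvalue of $A_W$, and $\alpha_0\ge-2\log r=-2\Real\lambda$.

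It remains to check that $\lambda\ne0$. If $\lambda=0$, then $v=u(1)-u(0)$ lies in $\ker\Delta_g$ by \eqref{stationary}, and $\p_tu(1)=\p_tu(0)$. Taking $c=v$ in \eqref{conservation} gives $\langle Wv,v\rangle=0$. Then $v\in\Kc\cap\Kc^\perp=\{0\}$, a contradiction.
\end{proof}

In either case $\alpha_0\ge2\min\{-D_0,L_\infty\}$. Together with Section \ref{upper}, this proves Theorem~\ref{best_const_thm}.

\section{Proof of Theorem \ref{exp_decay_thm}}\label{thm_1_proof}

Suppose that both assumptions hold. Then $L_\infty>0$, and $\Kc=\{0\}$, so that $\alpha=\alpha_0$. If $\lambda\ne0$ and $v\ne0$ satisfy \eqref{stationary}, then \eqref{energy} applied to $u=e^{\lambda t}v$ reads
\[
(\Real\lambda)\,E(u,0)=-|\lambda|^2\langle Wv,v\rangle.
\]
If the right side vanished, we would have $Wv=0$ and $\Delta_gv=\lambda^2v$, contrary to Assumption \ref{unique_cont}. So every nonzero eigenvalue of $A_W$ has negative real part. Both alternatives in Proposition \ref{dichotomy} now give $\alpha>0$.

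Conversely, suppose that \eqref{exp_decay} holds for all solutions, with $\beta>0$. Then $L_\infty\ge\beta/2$ by Section \ref{upper}, which gives Assumption \ref{geometric_control}. If Assumption \ref{unique_cont} failed, there would be $v\ne0$ and $\tau\ge0$ with $-\Delta_gv=\tau^2v$ and $Wv=0$. The solution $e^{i\tau t}v$, or $tv$ when $\tau=0$, would then have constant positive energy, contradicting \eqref{exp_decay}. \qed

\begin{rmk}
Dampings which satisfy Assumption \ref{unique_cont} exist on every closed manifold. For any $B\in\Psi^0_{c\ell}(M)$, the sum of squares $W=B^*B+(e^{\Delta_g})^*e^{\Delta_g}$ is injective. Its principal symbol is $|\sigma(B)|^2$, because $e^{\Delta_g}$ is smoothing. If $\sigma(B)$ is supported near a single point of $S^*M$, then $w$ vanishes on an open cone in every fiber. This gives the existence statement of \cite[Theorem 3]{KK} without analyticity.
\end{rmk}

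\end{document}
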